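\documentclass[12pt]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\overline{\mathbb Q}}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\Gamma}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A converse to the height boundedness of periodic points]
{A converse to the height boundedness of periodic points of dominant rational self-maps}
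\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The periodic orbits of a cohomologically hyperbolic rational map over $\QQ$ have bounded height on a Zariski open set. We prove a converse in every dimension. Suppose that the Galois orbits of a generic sequence of periodic cycles of bounded height converge to a measure on the complex points. Then this measure is hyperbolic if and only if the map is cohomologically hyperbolic. We also show that, in each dimension at least three, Silverman's bounded height conjecture fails for a positive proportion of the compositions of shift-like automorphisms of any given degrees.
\end{abstract}

\subjclass[2020]{Primary 37P30; Secondary 37P55, 37F80, 37D25}
\keywords{Periodic points, height, cohomologically hyperbolic maps, Lyapunov exponents}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Northcott, an endomorphism of $\PP^N_{\QQ}$ of degree at least two has periodic points of bounded height. Silverman \cite{Sil94} and Denis \cite{Den95} proved the same for H\'enon maps, and this led to the following conjecture.

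\begin{conjecture}[{\cite[Conjecture 7.21]{Sil07}}]\label{conj}
The isolated periodic points of an automorphism of $\A^N_{\QQ}$ of degree at least two form a set of bounded height.
\end{conjecture}

Matsuzawa and Sano \cite{MS26} disproved it with the skew product
\begin{equation}\label{eq:MS}
(x,y,z)\mapsto (y,\ x+y-y^3,\ 2z-y),
\end{equation}
and asked what makes the heights of periodic points bounded. They gave a sufficient condition in terms of dynamical degrees.

Let $f\colon X\dashrightarrow X$ be a dominant rational map of a smooth, geometrically irreducible projective variety of dimension $N\geq1$ over a number field $K\subset\QQ\subset\C$. Let $d_0(f),\dots,d_N(f)$ be its dynamical degrees and $\lambda$ their maximum. The sequence is log-concave, so there are integers $p\leq q$ such that
\[
d_k(f)=\lambda\quad\Longleftrightarrow\quad p\leq k\leq q .
\]
The map $f$ is \emph{cohomologically hyperbolic} if $p=q$.

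\begin{theorem}[Matsuzawa--Sano, Xie]\label{thm:known}
Let $f$ be cohomologically hyperbolic.
\begin{enumerate}
\item {\rm(\cite[Theorem 1.8]{MS26})} For some non-empty Zariski open $U\subset X$, the periodic points with orbit in $U$ have bounded height.
\item {\rm(\cite[Section 6]{Xie24})} For every non-empty Zariski open $U\subset X$, the periodic points with orbit in $U$ are Zariski dense.
\end{enumerate}
\end{theorem}

Special cases of (1) were proved earlier in \cite{Wan,MW24}. The literal converse is false. Take the automorphism of $\mathbb G_m^4$ given by the companion matrix of a quartic Salem number. It has $d_1=d_2=d_3$, and its periodic points are the torsion points, which have height zero. These points equidistribute to the Haar measure of the compact torus, and that measure has zero Lyapunov exponents. Our main theorem says that every counterexample to the converse has this last feature.

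\begin{definition}\label{def:limit}
For a periodic point $P\in X(\QQ)$, let $O(P)$ be the union of the Galois conjugates over $K$ of its cycle, and let $\bar h(P)$ be the mean of an ample height on $O(P)$. A sequence $(P_i)$ of periodic points is \emph{generic} if
\[
\#(O(P_i)\cap Z)/\#O(P_i)\longrightarrow0
\]
for every proper closed subset $Z\subset X$. An \emph{arithmetic limit measure} of $f$ is a weak limit on $X(\C)$ of the uniform probability measures on $O(P_i)$, where $(P_i)$ is generic and $\bar h(P_i)$ is bounded.
\end{definition}

Such a measure exists as soon as the periodic points with $\bar h\leq T$ are Zariski dense for some $T$ (Lemma \ref{lem:generic}). It is invariant, and it has $N$ finite Lyapunov exponents at almost every point, counted with complex multiplicity (Section \ref{sec:limit}). It is \emph{hyperbolic} if almost everywhere none of them is zero.

\begin{theorem}\label{thm:main}
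Let $\nu$ be an arithmetic limit measure of a dominant rational map $f$. The following hold at $\nu$-almost every point.
\begin{enumerate}
\item At least $p$ Lyapunov exponents are positive, and at least $N-q$ are negative.
\item If $p<q$, then at least one Lyapunov exponent is zero.
\end{enumerate}
\end{theorem}

We assume nothing about algebraic stability, invertibility or Green currents, and the heights need only be bounded, not small. When $q\leq p+1$, the theorem determines the signs of all the exponents: the $k$-th one has the sign of $\log(d_k(f)/d_{k-1}(f))$. Together with Theorem \ref{thm:known}, it characterizes cohomological hyperbolicity.

\begin{corollary}\label{cor:iff}
The following are equivalent.
\begin{enumerate}
\item $f$ is cohomologically hyperbolic.
\item $f$ has an arithmetic limit measure, and all such measures are hyperbolic.
\item $f$ has an arithmetic limit measure whose exponents are all non-zero on a set of positive measure.
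\end{enumerate}
\end{corollary}

In particular, hyperbolicity at a single archimedean place can force heights to be unbounded.

\begin{corollary}\label{cor:unbdd}
\begin{enumerate}
\item Suppose that a compact uniformly hyperbolic set of $f$ in $X(\C)$ contains all periodic points outside a proper Zariski closed set. Then the periodic points with $\bar h\leq T$ are Zariski dense for some $T$ if and only if $f$ is cohomologically hyperbolic.
\item Let $f(x,z)=(g(x),az+b(x))$ on $Y\times\PP^1$, where $g$ is cohomologically hyperbolic, $b$ is a rational function, and $a\in\QQ^\times$ has a conjugate off the unit circle. Then for no $T$ are the periodic points with $\bar h\leq T$ Zariski dense.
\end{enumerate}
\end{corollary}

Part (2) applies to \eqref{eq:MS}. Thus the height tends to infinity along every generic sequence of cycles of that map.

The link between cohomological and measure-theoretic hyperbolicity has been studied in the opposite direction. De Th\'elin \cite{DT08} proved that measures of large entropy of cohomologically hyperbolic maps are hyperbolic, under an integrability condition. Jonsson--Reschke \cite{JR18} and Gauthier--Vigny \cite{GV} used heights to obtain hyperbolic measures for classes of birational maps over number fields. Theorem \ref{thm:main}(1) is in the spirit of these results. The main point here is (2), which forces an exponent to vanish. It has no counterpart for arbitrary invariant measures, since a map with $p<q$ may well contain horseshoes.

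The idea of the proof is as follows. Zhang's inequality on the graph of an orbit segment shows that $\nu$ has bounded pluricomplex energy for every weighted sum of pull-backs of an ample class, uniformly in the length of the segment. Near a hyperbolic orbit, the cutoff function of a segment of length $2n$ has its gradient concentrated at the times $\pm n$. Cutoffs of different lengths are therefore almost orthogonal, and their average has small Dirichlet norm. This contradicts the energy bound unless certain intersection numbers grow exponentially, which cannot happen when $p<q$.

Our second result shows that the failure of Conjecture \ref{conj} is common. Call an automorphism of $\A^N$ \emph{shift-like} if it has the form
\[
s(x_1,\dots,x_N)=(x_2,\dots,x_N,\ bx_1+F(x_2,\dots,x_N)),\qquad b\neq0,\quad e=\deg F\geq2 .
\]
Let $c^-$ and $c^+$ be the coefficients of $x_2^e$ and $x_N^e$ in $F$. For $N=2$, compositions of such maps are the generalized H\'enon maps, and $c^-=c^+$.

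\begin{theorem}\label{thm:shift}
Let $N\geq3$, and let $f=s_r\circ\dots\circ s_1$ be a composition of shift-like maps over $K$, with data $b_i,F_i,e_i$ and $c_i^\pm\neq0$. Put $\kappa=\prod_i(c_i^-/c_i^+)^{1/e_i}$, which is defined up to a root of unity. Let $h$ be the naive height.
\begin{enumerate}
\item If $n\geq1$ and $\tau<n\,h(\kappa)/(N+1)$, then the set
\[
\{P\in\A^N(\QQ)\mid h(P)+h(f^n(P))\leq\tau\}
\]
is not Zariski dense. Hence, if $\kappa$ is not a root of unity, the periodic points with $\bar h\leq T$ are not Zariski dense for any $T$.
\item Suppose that at some finite place all coefficients are integral, the $b_i$ and $c_i^-$ are units, and the other coefficients of degree $e_i$ in $F_i$ are non-units. Then each $f^n$ has finitely many fixed points, the periodic points are Zariski dense, and Conjecture \ref{conj} fails for $f$.
\end{enumerate}
\end{theorem}

For fixed $N,r,e_1,\dots,e_r$, the condition in (2) holds for a positive proportion of all integer coefficients. The simplest example is the quadratic map $(x,y,z)\mapsto(y,z,x+y^2+2z^2)$.

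\medskip
\noindent{\bf Future questions.}
When $q-p\geq2$, our method produces only one zero exponent.

\begin{question}
Does every arithmetic limit measure have exactly $q-p$ zero exponents almost everywhere?
\end{question}

We do not classify the maps with $p<q$ that admit an arithmetic limit measure. Nor do we settle the conjecture of \cite{Sil94} that an automorphism of $\A^N$ has finitely many isolated periodic points over each number field.

\medskip
\noindent{\bf Organization of the paper.}
Section \ref{sec:limit} collects the basic properties of limit measures and of graphs of orbit segments. Section \ref{sec:energy} contains the energy inequality. Theorem \ref{thm:main} and its corollaries are proved in Section \ref{sec:exponents}. Section \ref{sec:shift}, which proves Theorem \ref{thm:shift}, uses only Lemma \ref{lem:generic} from the earlier sections.

\medskip
\noindent{\bf Notation.}
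\begin{itemize}
\item $I_f$ is the indeterminacy locus. The orbit of a periodic point is required to avoid it.
\item For a place $v$ of $K$, we put $n_v=[K_v:\Q_v]/[K:\Q]$.
\item We fix a projective embedding of $X$ with hyperplane class $H$. We give $H$ the Fubini--Study metrics at the archimedean places and the standard metrics at the others. This adelic metric is nef. Its curvature form on $X(\C)$ is $\omega$, and in Sections \ref{sec:limit}--\ref{sec:exponents} its height is $h\geq0$. Lengths and distances refer to $\omega$.
\item $\deg_k(f^n)=(H^{N-k}\cdot(f^{n*}H)^k)$, computed on the graph of $f^n$. Thus $d_k(f)=\lim_n\deg_k(f^n)^{1/n}$.
\item Multiplying a metric by $e^{-\psi}$ adds $dd^c\psi$ to its curvature.
\end{itemize}

\section{Limit measures of periodic points}\label{sec:limit}

The first lemma is a form of the weak dynamical Mordell--Lang principle; compare \cite{Gig14}.

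\begin{lemma}\label{lem:generic}
Every Zariski dense set of periodic points contains a generic sequence.
\end{lemma}

\begin{proof}
Enumerate the proper closed subsets of $X$ defined over $K$, and choose $P_i$ outside the first $i$ of them. After passing to a subsequence, the limit $m(Z)$ of $\#(O(P_i)\cap Z)/\#O(P_i)$ exists for each such $Z$.

Suppose that $m(Z)>0$, with $Z$ irreducible over $K$ and of minimal dimension. Then $Z\not\subset I_f$. As $f$ is injective on $O(P_i)$, the closure $Z'$ of $f(Z\setminus I_f)$ satisfies $m(Z')\geq m(Z)$. Hence $\dim Z'=\dim Z$, and we can repeat the construction. By minimality, distinct members of $Z,Z',Z'',\dots$ meet in sets with $m=0$. So there are finitely many of them, and their union $W$ is a proper closed set with $f(W\setminus I_f)\subset W$. For large $i$, the set $O(P_i)$ meets $W$ and is therefore contained in $W$. This contradicts the choice of $P_i$.
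\end{proof}

From now on $\nu$ is an arithmetic limit measure, given by a generic sequence with $\bar h(P_i)\leq T$, where $T\geq1$.

\begin{lemma}\label{lem:int}
For every non-empty proper closed subset $Z\subset X$ over $K$, the function $\log\dist(\cdot,Z)$ is $\nu$-integrable. In particular $\nu(Z)=0$, and $\nu$ is $f$-invariant.
\end{lemma}

\begin{proof}
Take a non-zero section $s$ of some $kH$, defined over $K$ and vanishing on $Z$. Then $\|s\|\leq C\dist(\cdot,Z)$. If $s(P)\neq0$, then $kh(P)$ is the sum over $v$ of $n_v$ times the mean of $-\log\|s\|_v$ on the conjugates of $P$. These terms are bounded below by constants, almost all zero. So the term at the place given by $K\subset\C$ is at most $C(h(P)+1)$. By genericity,
\[
\int\min(-\log\|s\|,A)\,d\nu\leq C(T+1)
\]
for every $A>0$. This proves integrability. Invariance follows because $f$ permutes $O(P_i)$ and is continuous outside the closed null set $I_f$.
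\end{proof}

Let $\Sigma$ be a non-empty proper closed subset over $K$ that contains $I_f$ and the critical locus. By the \L ojasiewicz inequality, in a fixed finite atlas we have
\begin{equation}\label{eq:loj}
\|Df\|+\|(Df)^{-1}\|+\|D^2f\|\leq C\dist(\cdot,\Sigma)^{-C}.
\end{equation}
Let $\Omega$ be the space of orbits $x=(x_j)_{j\in\Z}$ in $X(\C)\setminus\Sigma$. Let $\sigma$ be the shift and $\hat\nu$ the invariant lift of $\nu$ to $\Omega$. By Lemma \ref{lem:int} and \eqref{eq:loj}, the two-sided Oseledets theorem applies to $Df$ on $(\Omega,\hat\nu)$. This defines the Lyapunov exponents. We do not assume that $\nu$ is ergodic.

For integers $m<n$, let $\G[m,n]$ be a smooth projective variety over $K$ with morphisms $\pi_j$ to $X$, for $m\leq j\leq n$, such that $\pi_m$ is birational and $\pi_{j+1}=f\circ\pi_j$. On $\G=\G[m,n]$ we put
\[
H_j=\pi_j^*H,\qquad \omega_j=\pi_j^*\omega,\qquad \nu_\G=(\pi_m^{-1})_*\nu .
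\]
The classes $H_j$ are nef and big. The law of $(\pi_j)_j$ under $\nu_\G$ is the law of $(x_j)_{m\leq j\leq n}$ under $\hat\nu$.

\begin{lemma}\label{lem:deg}
On $\G[-M,M]$, the following hold as $M\to\infty$.
\begin{enumerate}
\item $\big((\sum_jH_j)^N\big)\leq\lambda^{2M}e^{o(M)}$.
\item If $p<q$, then $(H_{-M}^{N-p-1}\cdot H_0\cdot H_M^p)\geq\lambda^{2M}e^{-o(M)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the estimate for the volume of the graph from which Dinh and Sibony deduce their entropy bound \cite{DS05}.

Part (2) is a mixed degree estimate of the kind used in \cite{Xie24}; here is a short proof. If $D_1,D_2,D_3$ are nef and $S$ is a product of $N-2$ nef classes, the Hodge index theorem gives
\[
(D_1D_2S)(D_3^2S)\leq2(D_1D_3S)(D_2D_3S).
\]
For $0\leq i\leq N-p-1$, put
\[
r_i=\frac{(H_{-M}^{N-p-1-i}\cdot H_0^{i}\cdot H_M^{p+1})}{(H_{-M}^{N-p-1-i}\cdot H_0^{i+1}\cdot H_M^{p})}.
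\]
Taking $(D_1,D_2,D_3)=(H_{-M},H_M,H_0)$ gives $r_i\leq2r_{i+1}$. The last ratio equals $\deg_{p+1}(f^M)/\deg_p(f^M)$. This is $e^{o(M)}$, because $d_p(f)=d_{p+1}(f)=\lambda$. The numerator of $r_0$ is $\deg_{p+1}(f^{2M})=\lambda^{2M}e^{o(M)}$, and its denominator is the number in (2).
\end{proof}

\section{An energy inequality}\label{sec:energy}

This is the only section of the proof of Theorem \ref{thm:main} that uses more arithmetic than Lemma \ref{lem:int}. We follow the variational principle of Szpiro--Ullmo--Zhang \cite{SUZ97}, in the pluripotential form of \cite{BB10,BBGZ13}. For curves, inequalities like (1) below go back to Favre and Rivera-Letelier \cite{FRL06}. What matters for us is that the constants do not depend on $\G$.

\begin{proposition}\label{prop:energy}
Let $\G=\G[m,n]$, and let $L=\sum t_jH_j$ with rational $t_j\geq0$, not all zero. Put
\[
w=\sum t_j,\qquad V=(L^N),\qquad \omega_L=\sum t_j\omega_j .
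\]
\begin{enumerate}
\item Let $\chi\colon\G(\C)\to[0,1]$ be Lipschitz. Suppose that $d\chi\wedge d^c\chi\leq\beta$ almost everywhere, where $\beta$ is a smooth closed semipositive $(1,1)$-form. Then
\[
\int\chi\,d\nu_\G\leq\frac1V\int\chi\,\omega_L^N+C\bigg(\frac{w\,([\beta]\cdot L^{N-1})}{V}\bigg)^{1/2},
\]
where $C$ depends only on $N,K,T$.
\item Let $\rho\geq0$ be Lipschitz on $\G(\C)$. Suppose that $d\rho\wedge d^c\rho\leq A\omega_L$ almost everywhere, and that $\nu_\G\{\rho=0\}\geq\delta>0$. Then
\[
V\leq C(1+wA)^N\int_{\{\rho<1\}}\omega_L^N,
\]
where $C$ depends only on $N,K,T,\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
We enlarge $K$ so that the place $v$ given by $K\subset\C$ is complex. The sets $O(P_i)$ remain Galois stable. Lift them to $\G$ by $\pi_m^{-1}$, discarding the points in a suitable proper closed subset. By Lemma \ref{lem:int}, the lifts equidistribute to $\nu_\G$. Since $f$ permutes $O(P_i)$ and $h\geq0$, their mean height with respect to $\overline L=\sum t_j\pi_j^*\overline H$ is at most $wT+o(1)$.

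\emph{Step 1: reduction to the ample case.}
Let $\overline D$ be a nef adelic line bundle on $\G$, with $D$ ample and with K\"ahler curvature form $\omega_D$. As $H_m$ is big, $h_{\overline D}\leq C_\G(h\circ\pi_m+1)$ on a non-empty Zariski open set. We replace $\overline L$ by $\overline L+\e\overline D$ and $\beta$ by $\beta+\e\omega_D$, and let $\e\to0$ at the end. So we may assume that $L$ is ample, that $\omega_L$ is K\"ahler, and that the mean height of the lifts is at most $2wT$. The extra term $\e\omega_D$ lets us replace Lipschitz functions by smooth uniform approximations that satisfy the required gradient bounds \cite{GW79}.

\emph{Step 2: Zhang's inequality.}
Let $\psi$ be a continuous $\omega_L$-plurisubharmonic function. Put $\omega_\psi=\omega_L+dd^c\psi$ and
\[
E(\psi)=\frac1{(N+1)V}\sum_{i=0}^N\int\psi\,\omega_\psi^i\wedge\omega_L^{N-i}.
\]
Multiply the metric of $\overline L$ at $v$ by $e^{-\psi}$. The height of a point increases by $n_v$ times the mean of $\psi$ on its conjugates. The normalized height $(\overline L{}^{N+1})/((N+1)[K:\Q]V)$ of $\G$, which was non-negative, increases by $n_vE(\psi)$.

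Zhang's theorem \cite[Theorem 1.10]{Zha95} says that, for an ample line bundle with a semipositive adelic metric, the essential minimum is at least the normalized height. By genericity we obtain
\begin{equation}\label{eq:zhang}
\int\psi\,d\nu_\G\geq E(\psi)-cw,\qquad c=2T/n_v .
\end{equation}

\emph{Step 3: envelopes.}
Let $\chi$ be smooth with values in $[0,1]$, and let $G>0$. Let $\psi$ be the largest $\omega_L$-plurisubharmonic function below $-G\chi$. It is continuous, it satisfies $-G\leq\psi\leq-G\chi$, and $\omega_\psi^N$ is carried by $\{\psi=-G\chi\}$; see \cite{BB10} or \cite[Chapter 9]{GZ17}. The terms in $E(\psi)$ decrease with $i$, so $E(\psi)\geq V^{-1}\int\psi\,\omega_\psi^N$. Hence \eqref{eq:zhang} gives
\begin{equation}\label{eq:env}
\int\chi\,d\nu_\G\leq\frac1V\int\chi\,\omega_\psi^N+\frac{cw}G .
\end{equation}

\emph{Step 4: proof of (1).}
Put $S=\sum_{i=0}^{N-1}\omega_\psi^i\wedge\omega_L^{N-1-i}$, so that $\omega_\psi^N-\omega_L^N=dd^c\psi\wedge S$. Put
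\[
\Delta=\int\chi\,(\omega_\psi^N-\omega_L^N)=-\int d\chi\wedge d^c\psi\wedge S .
\]
By the properties of the envelope,
\[
\int d\psi\wedge d^c\psi\wedge S=-\int\psi\,\omega_\psi^N+\int\psi\,\omega_L^N\leq G\Delta .
\]
The Cauchy--Schwarz inequality gives $\Delta^2\leq N([\beta]\cdot L^{N-1})\,G\Delta$. Thus $\Delta\leq NG([\beta]\cdot L^{N-1})$. Insert this in \eqref{eq:env} and optimize in $G$.

\emph{Step 5: proof of (2).}
Using $\rho$, choose smooth cutoffs $\theta_0,\dots,\theta_{N-1}$ with values in $[0,1]$ and support in $\{\rho<1\}$. We require that $\theta_0=1$ on $\{\rho=0\}$, that $\theta_{k+1}=1$ on $\supp\theta_k$, and that $d\theta_k\wedge d^c\theta_k\leq A'\omega_L$, where $A'=C_NA$. Apply \eqref{eq:env} with $\chi=\theta_0^2$ and $G=2cw/\delta$. It gives
\[
\delta V/2\leq\int\theta_0^2\,\omega_\psi^N .
\]

We finish with a Chern--Levine--Nirenberg estimate. Let $\theta$ be one of the cutoffs, and let $S$ be a product of $N-1$ factors equal to $\omega_L$ or $\omega_\psi$. Put $\phi=\psi+G\in[0,G]$ and
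\[
I=\int_{\supp\theta}\omega_L\wedge S,\qquad J=\int\theta^2d\phi\wedge d^c\phi\wedge S .
\]
Integration by parts and $dd^c\phi\geq-\omega_L$ give $J\leq GI+2G(A'IJ)^{1/2}$. So $J\leq(2G+4G^2A')I$. A second integration by parts gives
\[
\int\theta^2\omega_\psi\wedge S\leq I+2(A'IJ)^{1/2}\leq C(1+GA')I .
\]
Applying this to $\theta_0,\dots,\theta_{N-1}$ in turn proves (2).
\end{proof}

\section{Lyapunov exponents of limit measures}\label{sec:exponents}

\subsection{Orbits close to a typical orbit}

We need the following standard consequence of Pesin theory. See \cite{BP07}, and \cite{DT08} for meromorphic maps.

\begin{lemma}\label{lem:pesin}
Let $\Omega'\subset\Omega$ be an invariant measurable set. Suppose that $T_{x_0}X=E\oplus F$ on $\Omega'$, where $E$ and $F$ are sums of Oseledets spaces and have constant dimensions. Suppose that there are $a<b$ and $\gamma>0$ such that the exponents are at most $a-\gamma$ on $F$ and at least $b+\gamma$ on $E$.

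Then for every $\e>0$ there is a measurable function $\ell\colon\Omega'\to[1,\infty)$, with $\ell\circ\sigma^{\pm1}\leq e^\e\ell$, that has the following property for almost every $x\in\Omega'$. Let $y\in\G(\C)$, and let $m<n$ be two of the indices of $\G$. Suppose that
\[
\dist(\pi_j(y),x_j)\leq1/\ell(\sigma^jx)\qquad(m\leq j\leq n).
\]
Then there are linear maps $p_F\colon T_{\pi_m(y)}X\to\C^{\dim F}$ and $p_E\colon T_{\pi_n(y)}X\to\C^{\dim E}$, of norms at most $\ell(\sigma^mx)$ and $\ell(\sigma^nx)$, such that for $v\in T_y\G$ the vectors $v_j=d\pi_j(v)$ satisfy
\[
|v_j|\leq e^{a(j-m)}|p_Fv_m|+e^{-b(n-j)}|p_Ev_n|\qquad(m\leq j\leq n).
\]
\end{lemma}

\begin{proof}
Give $E$ and $F$ Lyapunov norms in which $Df$ expands $E$ by at least $e^{b+\gamma/2}$ and has norm at most $e^{a-\gamma/2}$ on $F$. For $u=u^E+u^F$, put $\|u\|=\max(\|u^E\|,\|u^F\|)$. After scaling, $2|u|\leq\|u\|\leq\ell_1(x)|u|$, where $\ell_1$ grows subexponentially along almost every orbit. By Lemma \ref{lem:int}, so does $1/\dist(x_0,\Sigma)$. Hence any given polynomial in these two functions is dominated by a function $\ell$ with $\ell\circ\sigma^{\pm1}\leq e^\e\ell$.

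Identify $T_{\pi_j(y)}X$ with $T_{x_j}X$ by a chart. By \eqref{eq:loj}, for a suitable polynomial the points $\pi_j(y)$ avoid $\Sigma$, and $Df$ at $\pi_j(y)$ is as close as we wish to $Df$ at $x_j$ in the norms $\|\cdot\|$. We have $v_{j+1}=Df(v_j)$, so the usual cone conditions hold:
\begin{itemize}
\item if $\|v_j^E\|\geq\|v_j^F\|$, then the same is true of $v_{j+1}$, and $\|v_{j+1}\|\geq e^b\|v_j\|$;
\item if $\|v_{j+1}^E\|<\|v_{j+1}^F\|$, then the same is true of $v_j$, and $\|v_{j+1}\|\leq e^a\|v_j\|$.
\end{itemize}
So either $\|v_j\|\leq e^{-b(n-j)}\|v_n^E\|$ or $\|v_j\|\leq e^{a(j-m)}\|v_m^F\|$. Take for $p_E$ and $p_F$ the two projections, written in orthonormal bases for the Lyapunov norms.
\end{proof}

\subsection{Non-zero exponents}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $\Omega'$ be an invariant set of positive measure on which the numbers $u$ and $s$ of positive and negative exponents are constant, and the non-zero exponents are bounded away from zero. Countably many such sets cover almost all of $\Omega$. So it suffices to prove $u\geq p$ and $s\geq N-q$.

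Let $\e>0$ be small. Apply Lemma \ref{lem:pesin} with $E$ the sum of the spaces of positive exponent and $(a,b,\gamma)=(\e,2\e,\e)$. Choose $\ell_0$ so that $\mathcal K=\{\ell\leq\ell_0\}$ has measure $\delta>0$. On $\G[0,n]$, put $L=\sum_{j=0}^nH_j$ and
\[
\rho(y)=\ell_0e^{\e n}\inf_{x\in\mathcal K}\ \max_{0\leq j\leq n}\dist(\pi_j(y),x_j).
\]
Then $\nu_\G\{\rho=0\}\geq\delta$ and $d\rho\wedge d^c\rho\leq Ce^{2\e n}\omega_L$, with $C$ independent of $n$.

At a point where $\rho<1$, the lemma gives $\omega_j\leq Ce^{2\e n}(\omega_0+\theta)$. Here $\theta$ is the Hermitian form $|p_Ev_n|^2$. It has rank at most $u$, and $\theta\leq Ce^{2\e n}\omega_n$. Since $\theta^{u+1}=0$, on $\{\rho<1\}$ we have
\[
\omega_L^N\leq Cn^Ne^{4N\e n}\sum_{k\leq u}\omega_0^{N-k}\wedge\omega_n^k .
\]
Proposition \ref{prop:energy}(2) now gives
\[
\deg_p(f^n)\leq(L^N)\leq Cn^{2N}e^{6N\e n}\sum_{k\leq u}\deg_k(f^n).
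\]
Take $n$-th roots, let $n\to\infty$, and then let $\e\to0$. We get $\lambda\leq\max_{k\leq u}d_k(f)$, so $u\geq p$.

For the other inequality, let $F$ be the sum of the spaces of negative exponent, and take $(a,b,\gamma)=(-2\e,-\e,\e)$. Now $\omega_j\leq Ce^{4\e n}(\theta+\omega_n)$ on $\{\rho<1\}$, where $\theta=|p_Fv_0|^2\leq C\omega_0$ has rank at most $s$. The same argument gives $\lambda\leq\max_{k\geq N-s}d_k(f)$, so $N-s\leq q$.
\end{proof}

\subsection{The zero exponent}

Suppose that all exponents are non-zero on a set of positive measure. We will show that $p=q$, which proves Theorem \ref{thm:main}(2).

There are $a>0$ and an invariant set $\Omega'$ of measure $2\delta>0$ on which all exponents have absolute value at least $2a$ and the number of positive ones is constant. Apply Lemma \ref{lem:pesin} to the splitting into positive and negative exponents, with thresholds $-a<a$, with $\gamma=a$, and with $\e=a/2$. Choose $\ell_0$ so that $\{\ell\leq\ell_0\}$ has measure at least $3\delta/2$. Then for every $n$ the set
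\[
\mathcal K_n=\{x\in\Omega'\mid\ell(\sigma^{-n}x)\leq\ell_0,\ \ell(\sigma^nx)\leq\ell_0\}
\]
has measure at least $\delta$.

We work on $\G=\G[-M,M]$, and put $\alpha_n=\omega_{-n}+\omega_n$. In this subsection, $C$ denotes constants that are independent of $n$, of $M$, and of the parameters $W,R,k,t$ introduced below.

\begin{lemma}\label{lem:cutoff}
For $1\leq n\leq M$, there are an open set $U_n\subset\G(\C)$ and a Lipschitz function $\chi_n\colon\G(\C)\to[0,1]$ supported in $U_n$ such that:
\begin{enumerate}
\item $\int\chi_n\,d\nu_\G\geq\delta$;
\item $\alpha_i\leq Ce^{-2a(n-i)}\alpha_n$ on $U_n$, for $0\leq i\leq n$;
\item $d\chi_n\wedge d^c\chi_n\leq C\alpha_n$ almost everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
Put
\[
\rho_n(y)=\inf_{x\in\mathcal K_n}\ \max_{|j|\leq n}\ \ell_0e^{a(n-|j|)/2}\dist(\pi_j(y),x_j).
\]
Let $U_n=\{\rho_n<1\}$ and $\chi_n=\max(0,1-2\rho_n)$. Then (1) is clear. For $x\in\mathcal K_n$ and $|j|\leq n$, we have $\ell(\sigma^jx)\leq\ell_0e^{a(n-|j|)/2}$. So Lemma \ref{lem:pesin} applies at each point of $U_n$, and gives
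\[
|v_j|\leq\ell_0e^{-a(n-|j|)}(|v_{-n}|+|v_n|).
\]
This proves (2). At points of $U_n$ where $\rho_n$ is differentiable, it also gives
\[
|d\rho_n(v)|\leq\max_{|j|\leq n}\ell_0e^{a(n-|j|)/2}|v_j|\leq\ell_0^2(|v_{-n}|+|v_n|),
\]
which proves (3).
\end{proof}

We group the times into blocks of length $W$. Let $M=(R+1)W$, and let $t\in(0,1]$ be rational. For $0\leq k\leq R$, put
\begin{gather*}
\Theta=t(H_{-M}+H_M),\qquad A_k=\frac1W\sum_{kW\leq n<(k+1)W}(H_{-n}+H_n),\\
L_k=\Theta+\sum_{l=0}^k2^{l-k}A_l,\qquad V_k=(L_k^N).
\end{gather*}
The sum of the coefficients of $L_k$ is at most $6$. We write $\omega_{A_k}$ for the form that represents $A_k$.

\begin{proposition}\label{prop:double}
There is $W\geq1$ with the following property, for all $R$ and $t$. If $k+2\leq R$ and $(\Theta^N)\leq\delta V_k/4$, then $V_{k+2}\geq2V_k$.
\end{proposition}

\begin{proof}
Suppose that $V_{k+2}<2V_k$. Since $4L_{k+2}-L_k-A_{k+2}$ is nef,
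\begin{equation}\label{eq:flat}
\big((L_k+A_{k+2})^N\big)\leq2\cdot4^NV_k .
\end{equation}
Let $\chi$ be the mean of the $W$ functions $\chi_n$ with $(k+2)W\leq n<(k+3)W$. Then $\int\chi\,d\nu_\G\geq\delta$. We estimate the two terms in Proposition \ref{prop:energy}(1) for $L=L_k$.

Consider a point of $\supp\chi$, and let $n^*$ be the largest index of the block for which $U_{n^*}$ contains this point. The functions $\chi_n$ with $n>n^*$ vanish nearby. By Lemma \ref{lem:cutoff}(2) and (3), the gradients of the others are dominated by a geometric series. Almost everywhere we therefore have
\[
|d\chi(v)|\leq\frac CW\sum_{n\leq n^*}e^{-a(n^*-n)}(|v_{-n^*}|+|v_{n^*}|).
\]
Hence
\[
d\chi\wedge d^c\chi\leq\frac C{W^2}\,\alpha_{n^*}\leq\frac CW\,\omega_{A_{k+2}} .
\]
We take the last form as $\beta$. By \eqref{eq:flat}, $([\beta]\cdot L_k^{N-1})\leq CV_k/W$.

Every index $i$ that occurs in $A_0,\dots,A_k$ satisfies $n^*-i\geq W$. By Lemma \ref{lem:cutoff}(2), on $\supp\chi$ we have
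\[
\sum_{l\leq k}2^{l-k}\omega_{A_l}\leq\eta\,\omega_{A_{k+2}},\qquad\eta=CWe^{-2aW}.
\]
For large $W$ we have $\eta\leq1$. Then \eqref{eq:flat} gives
\begin{align*}
\int\chi\,\omega_{L_k}^N&\leq\big((\Theta+\eta A_{k+2})^N\big)\\
&\leq(\Theta^N)+\eta\big((\Theta+A_{k+2})^N\big)\leq(\delta/4+C\eta)V_k .
\end{align*}
Proposition \ref{prop:energy}(1) now reads
\[
\delta\leq\delta/4+CWe^{-2aW}+CW^{-1/2}.
\]
This is false when $W$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Keep the assumption of this subsection, and suppose that $p<q$. Fix $W$ as in Proposition \ref{prop:double}. Let $R\to\infty$, and take $t=2^{-\lfloor R/(4N)\rfloor}$. The class $H_0$ occurs in $A_0$ with coefficient $2/W$. So Lemma \ref{lem:deg} gives
\begin{gather*}
(\Theta^N)\leq t^N\lambda^{2M}e^{o(R)},\qquad V_k\leq\lambda^{2M}e^{o(R)}\quad\text{uniformly in }k,\\
V_0\geq(A_0\cdot\Theta^{N-1})\geq t^{N-1}\lambda^{2M}e^{-o(R)} .
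\end{gather*}
In particular $(\Theta^N)/V_0\leq te^{o(R)}\to0$. For large $R$, Proposition \ref{prop:double} and induction then give $V_{2l}\geq2^lV_0$ whenever $2l\leq R$. Therefore
\[
2^{\lfloor R/2\rfloor}\leq t^{-N}e^{o(R)}\leq2^{R/4}e^{o(R)},
\]
which is a contradiction.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
Assume (1). By Theorem \ref{thm:known}, Lemma \ref{lem:generic} and the compactness of $X(\C)$, there is an arithmetic limit measure. Every such measure is hyperbolic by Theorem \ref{thm:main}(1). This proves (2), and (2) implies (3). Finally, (3) implies (1) by Theorem \ref{thm:main}(2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unbdd}]
(1) One direction is Theorem \ref{thm:known}. For the other, Lemma \ref{lem:generic} gives an arithmetic limit measure. By genericity it is carried by the compact hyperbolic set, so it is hyperbolic. Apply Corollary \ref{cor:iff}.

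(2) Choose the embedding $\QQ\subset\C$ so that $|a|\neq1$. By the product formula of \cite{DN11}, $d_k(f)=\max(d_k(g),d_{k-1}(g))$. So $f$ is not cohomologically hyperbolic. Suppose that $f$ has an arithmetic limit measure $\nu$. Its projection to $Y(\C)$ is an arithmetic limit measure of $g$, and so is hyperbolic. The exponents of $\nu$ are those of the projection together with the vertical exponent. The latter is $\log|a|$, because $\log(1+|z|^2)$ is $\nu$-integrable by Lemma \ref{lem:int}. Thus $\nu$ is hyperbolic, contrary to Corollary \ref{cor:iff}. We conclude by Lemma \ref{lem:generic}.
\end{proof}

\section{Shift-like automorphisms with periodic points of unbounded height}\label{sec:shift}

In this section we prove Theorem \ref{thm:shift}, and $h$ is the naive height. We reindex the data of $s_1,\dots,s_r,s_1,\dots$ periodically by $j=0,1,\dots$. Starting from the coordinates $x_0,\dots,x_{N-1}$ of $\A^N$, define polynomials $x_j$ by
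\begin{equation}\label{eq:rec}
x_{j+N}=b_jx_j+F_j(x_{j+1},\dots,x_{j+N-1}).
\end{equation}
Fix $n$ and put $m=rn$. Then $f^n=(x_m,\dots,x_{m+N-1})$, and $K[\A^N]$ is the quotient of $K[x_0,\dots,x_{m+N-1}]$ by the relations \eqref{eq:rec} with $0\leq j<m$. Let $R_k\subset K[\A^N]$ be the image of the polynomials of degree at most $k$ in these $m+N$ variables.

For $0\leq t\leq m$, let $B_t$ be the set of monomials of degree at most $k$ in which
\begin{itemize}
\item $x_{j+1}$ has exponent less than $e_j$, for $0\leq j<t$;
\item $x_{j+N-1}$ has exponent less than $e_j$, for $t\leq j<m$.
\end{itemize}

\begin{lemma}\label{lem:det}
Each $B_t$ is a basis of $R_k$. The determinant of $B_{t+1}$ with respect to $B_t$ is $\pm(c_t^-/c_t^+)^{D_t}$, where
\[
D_t\sim\frac{k\dim R_k}{(N+1)e_t}\qquad(k\to\infty).
\]
\end{lemma}

\begin{proof}
Take a graded lexicographic order in which $x_1>\dots>x_t$, in which $x_{m+N-2}>\dots>x_{t+N-1}$, and in which all these variables exceed the remaining ones. The leading monomial of the $j$-th relation is $x_{j+1}^{e_j}$ for $j<t$, and $x_{j+N-1}^{e_j}$ for $j\geq t$. These monomials are pairwise coprime. So the relations form a Gr\"obner basis, and $B_t$ is a basis of $R_k$.

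The change of basis respects the filtration by degree, so its determinant can be computed in the associated graded ring. Write $u=x_{t+1}$, $y=(x_{t+2},\dots,x_{t+N-2})$, $w=x_{t+N-1}$ and $e=e_t$. Let $Q(u,y,w)$ be the leading form of $F_t$. The bases $B_t$ and $B_{t+1}$ are obtained by multiplying the same monomials in the other variables by two bases of $K[u,y,w]/(Q)$. In the first the exponent of $w$ is less than $e$, and in the second the exponent of $u$ is less than $e$.

Reduction by $Q$ never lowers the degree in $y$. Filtering by that degree, we are reduced to the graded pieces of $K[u,w]/(Q(u,0,w))$. In degree $g\leq e-1$ the two bases coincide. In degree $g\geq e$, put $z=w/u$. The bases become $\{z^i\}_{0\leq i<e}$ and $\{z^{g-e+1+i}\}_{0\leq i<e}$ in $K[z]/(Q(1,0,z))$. The norm of $z$ is $\pm c_t^-/c_t^+$, so the determinant is $\pm(c_t^-/c_t^+)^{g-e+1}$.

Thus $D_t=\sum\max(g-e+1,0)$ and $\dim R_k=\sum\min(g+1,e)$. Both sums run over $g$ and the permitted exponents of the variables other than $u$ and $w$, with total degree at most $k$. Exactly $N$ of these parameters are unbounded, namely $g$ and the exponents of $x_0$, $y$ and $x_{m+N-1}$. So the mean of $g$ is asymptotic to $k/(N+1)$, and the formula follows.
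\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shift}(1)]
Let $\Delta_k$ be the determinant of $B_m$ with respect to $B_0$. By Lemma \ref{lem:det}, at each place $v$ we have
\[
\frac{\log|\Delta_k|_v}{\dim R_k}=\frac{kn}{N+1}\log|\kappa|_v+o(k).
\]
Give $R_k\otimes K_v$ the maximum norm $\|\cdot\|_v$ with respect to $B_m$ at the finitely many places where $|\kappa|_v>1$, and with respect to $B_0$ at the others. Compared with the choice of $B_0$ everywhere, this multiplies the volume of the unit ball at the former places by $|\Delta_k|_v^{[K_v:\Q_v]}$. The adelic Minkowski theorem \cite[Appendix C]{BG06} gives a non-zero $\Phi\in R_k$ with
\[
\sum_vn_v\log\|\Phi\|_v\leq-\frac{kn\,h(\kappa)}{N+1}+o(k).
\]

In $B_0$ and in $B_m$, every variable whose exponent is unrestricted is a coordinate of the identity or of $f^n$. Let $P$ satisfy $h(P)+h(f^n(P))\leq\tau$. Then all the heights $h(x_j(P))$, for $j<m+N$, are bounded in terms of $f,n,\tau$. If $\Phi(P)\neq0$, the product formula gives
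\[
0\leq-\frac{kn\,h(\kappa)}{N+1}+k\tau+o(k),
\]
where the error term is uniform in $P$. This is false for large $k$. So all such $P$ lie on the hypersurface $\Phi=0$.

Now suppose that $h(\kappa)>0$ and that the periodic points with $\bar h\leq T$ are Zariski dense, where $T>0$. Take a generic sequence $(P_i)$ among them. For every $n$, at least half of the points $P\in O(P_i)$ satisfy $h(P)+h(f^n(P))\leq4T$. For a fixed large $n$, these points lie on a fixed hypersurface. This contradicts genericity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shift}(2)]
We lift periodic points from the reduction, as in \cite{Fak03}. Let $\mathcal O$ be the ring of integers of $K_v$, where $v$ is the given place. The fixed scheme of $f^n$ over $\mathcal O$ is cut out in $\A^m_{\mathcal O}$ by the $m$ equations \eqref{eq:rec}, with indices in $\Z/m\Z$. Modulo the maximal ideal, their leading forms are $c_j^-x_{j+1}^{e_j}$, and these have no common non-trivial zero. So the projective scheme defined by the homogenized equations has no point at infinity. The fixed scheme is therefore finite over $\mathcal O$. Being a complete intersection, it is also flat.

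It follows that $f^n$ has finitely many fixed points, and that every periodic point of the reduction of $f$ lifts to a periodic point in $\A^N(\QQ)$. The reduction is an automorphism over a finite field $\mathbb F$, so every point of $\A^N(\overline{\mathbb F})$ is periodic. A non-zero polynomial that vanished on all periodic points of $f$ would, after scaling, reduce to a non-zero polynomial vanishing on $\A^N(\overline{\mathbb F})$. Hence the periodic points are Zariski dense, and all of them are isolated.

Finally $|\kappa|_v>1$, so $\kappa$ is not a root of unity. By part (1), the heights of the periodic points are unbounded.
\end{proof}

\end{document}
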